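\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{\mathrm{av}}
\newcommand{\tbt}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}{Example}

\title{On computing the local components of a newform in square-root time}
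\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11F70. Secondary: 11F11, 11T23, 11Y16.}

\begin{document}
\maketitle

\section{Introduction}

\subsection{The problem}

Fix a prime $p$ and a newform $f=\sum a_\nu\e(\nu z)$ of weight $k\ge1$, character $\eps$ and level $Mp^r$, where $p\nmid M$, $r\ge1$ and $\e(z)=\exp(2\pi iz)$. The automorphic representation of $f$ has a local component $\pi_{f,p}$, which Loeffler and Weinstein \cite{LW} showed how to compute when $k\ge2$. They first twist $f$ until it is \emph{$p$-primitive}, so that no twist has a smaller power of $p$ in its level. If $\pi_{f,p}$ is then supercuspidal, it is induced from a finite-dimensional representation $\tau$ of a maximal compact-mod-centre subgroup, its \emph{cuspidal type}. Their main theorem \cite[Thm.~4.4]{LW} realises the dual of $\tau$ inside a space of modular symbols.

The type has dimension $\phi(p^{\lfloor r/2\rfloor})$, but the space in which one must do linear algebra has dimension about $kMp^{r+\lfloor r/2\rfloor}$. For even $r$ this is at least of the order of $(\dim\tau)^3$.

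\begin{problem}\label{prob}
Compute $\pi_{f,p}$, in every weight, in time comparable with the dimension of its type.
\end{problem}

Let $p^{r_\eps}$ be the $p$-part of the conductor of $\eps$, and put
\[
m=\max(\lceil r/2\rceil,r_\eps),\qquad T=kMp^m,\qquad \lambda(\nu)=a_\nu\nu^{(1-k)/2}.
\]

\begin{theorem}\label{main}
For every $\delta>0$ there is a deterministic algorithm with the following properties. It is given $k,M,p,r,\eps$, and the first $O_\delta(T^{1+\delta})$ of the numbers $\lambda(\nu)$ to $O_\delta(\log T)$ binary places. In $O_\delta(T^{1+\delta})$ bit operations:
\begin{enumerate}
\item it finds a Dirichlet character which twists $f$ to a $p$-primitive form, and decides whether $\pi_{f,p}$ is supercuspidal;
\item if $\pi_{f,p}$ is supercuspidal, it determines $\pi_{f,p}$ exactly, together with a model of the cuspidal type of the primitive twist.
\end{enumerate}
\end{theorem}

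In (2) the output includes a quadratic extension $L/\Q_p$ and a character $\theta$ of $L^\times$ such that the Langlands parameter of $\pi_{f,p}$ is $\Ind\theta$. The exceptional representations for $p=2$ are instead given as twists of entries in a fixed finite table. The theorem is unconditional. The implied constants are ineffective because of Siegel's theorem, but the algorithm does not need to know them.

For $f$ as in \cite[Thm.~4.4]{LW}, with $r$ even and $k,M$ fixed, the running time is $O((\dim\tau)^{1+\delta})$, essentially the square root of the level. This solves Problem~\ref{prob} in that case, and no algorithm which writes down matrices for $\tau$ can have exponent below $1$. For odd $r$ our bound exceeds $\dim\tau$ by a factor of about $p$, and we do not know whether this can be removed. When $\pi_{f,p}$ is not supercuspidal, part (1) determines its inertial class. The remaining unramified parameter is the $p$th coefficient of the primitive twist \cite[\S2]{LW}, which we do not compute.

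\subsection{The method and earlier work}

The cuspidal type is determined by the root numbers of the twists of $\pi_{f,p}$, and these are the constants in functional equations for the twists of $f$. With $T^{1+\delta}$ coefficients we can evaluate both sides of these equations only on a small region, where any given twist may be too small to measure. We cannot rule this out. We prove instead a local result, Thm.~\ref{sep}: the characters at which two different representations have equal root numbers cannot carry most of the mass of our samples. All candidates for $\pi_{f,p}$ can then be tested at once by fast Fourier transforms. The hardest case is that of conductor $p^2$, which needs square-root cancellation in an exponential sum in arbitrarily many variables (Prop.~\ref{words}).

An approach through epsilon factors is mentioned, and set aside, in the introduction of \cite{LW}. Pacetti \cite{Pac} and Banerjee--Mandal \cite{BM} read off partial information about $\pi_{f,p}$ from quadratic twists. The closest numerical work is that of Collins \cite{Col}, who finds the expansions of an eigenform at other cusps by a least-squares fit against its twists, without proved error bounds. Cohen \cite{Coh} computes such expansions through Eisenstein series, and Zywina \cite{Zyw} computes Atkin--Lehner operators exactly from an integral basis of a space of forms. We know of no earlier proved running time comparable with that of Thm.~\ref{main}.

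Several devices in the proof are borrowed. Playing a trace bound against a multiplicity bound is the idea of Sarnak and Xue \cite{SX}, and traces of long words are applied to Kloosterman sums in \cite{Pas}. One of our moment estimates is that of Davenport and Erd\H{o}s \cite{DE}. For the use of moments over extension fields to control individual sums, see \cite{KMMP,FKMS}.

\section{Basic Observations}

\subsection{Parameters}\label{params}

We normalise $\pi_{f,p}$ as in \cite[\S2.1]{LW}. Representations $\pi$ of $\GL_2(\Q_p)$ are irreducible, unitary and infinite-dimensional, with central character $\omega$. Conductor exponents are written $r(\pi)$ and $r(\chi)$, and
\[m(\pi)=\max(1,\lceil r(\pi)/2\rceil,r(\omega)).\]
Let $X_j$ be the group of characters of $(\Z/p^j\Z)^\times$, extended to $\Q_p^\times$ by $\chi(p)=1$. Let $\psi$ be the character of $\Q_p$ equal to $\e(-x)$ on $\Z[1/p]$, and let $W(\pi)$ be the root number $\epsilon(\frac12,\pi,\psi)$. We use the following standard facts \cite{BH,JL}.

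\begin{enumerate}
\item[(P1)] We have $m(\pi\otimes\chi)\le\max(m(\pi),r(\chi))$, and $r(\pi\otimes\chi)=2r(\chi)$ if $r(\chi)>m(\pi)$.
\item[(P2)] Unless it is exceptional, $\pi$ has a \emph{parameter} $(L,\theta)$. Here $L$ is a quadratic \'etale $\Q_p$-algebra and $\theta$ is a character of $L^\times$ inducing the semisimplified Langlands parameter. We take $L$ split if $\pi$ is not supercuspidal. Otherwise we take $L$ unramified or ramified according as the primitive twists of $\pi$ have even or odd conductor. Exceptional representations occur only for $p=2$, and are finite in number up to twist \cite{Weil}.
\item[(P3)] We have $r(\pi\times\check\pi)\le2m(\pi)$; see \cite{BHK} for the supercuspidal case.
\item[(P4)] Suppose $L(s,\pi)=1$, and let $j=\min(\lfloor r(\pi)/2\rfloor,r(\pi)-r(\omega))$. Then $j\ge1$, and no twist by $X_j$ raises the conductor. If $\pi$ is not primitive, all characters in some coset of $X_{j-1}$ in $X_j$ lower it.
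\end{enumerate}
Two representations are \emph{inertially equivalent} if their semisimplified Langlands parameters agree on inertia. For supercuspidals with $L$ unramified and the same central character, this implies isomorphism.

\subsection{The type space}

Fix $n\ge1$ and $e\in\{0,1\}$, and put
\[q=p^n,\qquad X=X_n,\qquad w=\tbt01{-p^e}0.\]

\begin{defn}
We say that $\pi$ \emph{fits} $(n,e)$ if $e=0$ and $m(\pi)\le n$, or if $e=1$ and $\pi$ is supercuspidal with $r(\pi)=2n+1$. A character $\chi\in X$ is then \emph{regular} for $\pi$ if $r(\pi\otimes\chi)=2n+e$. A \emph{disc} is a coset of $X_{n-1}$ in $X$.
\end{defn}

The irregular characters form at most two discs. There are none if $\pi$ is a primitive supercuspidal of conductor $2n+e$.

Let $V$ be the space of functions on $(\Z/q\Z)^\times$, with its usual inner product. Write $\xi_\chi=\bar\chi\in V$ and $\hat v(\chi)=\langle v,\xi_\chi\rangle=\sum_xv(x)\chi(x)$. Via $x\mapsto x/q$ we regard elements of $V$ as functions supported on $q^{-1}\Z_p^\times$, and so as vectors in the $\psi$-Kirillov model of $\pi$. The upper triangular subgroup of $\GL_2(\Z_p)$ acts on $V$ by
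\begin{equation}\label{borel}
\pi\tbt ab0dv(x)=\omega(d)\,\psi(bx/dq)\,v(ax/d).
\end{equation}
We write $\psi_b$ for multiplication by $\psi(bx/q)$. If $\chi$ is regular, then $L(s,\pi\otimes\chi)=1$, and the local functional equation \cite[Thm.~2.18]{JL} gives
\begin{equation}\label{weyl}
\pi(w)\xi_\chi=\omega(q)^{-1}W(\pi\otimes\chi)\,\xi_{\chi^{-1}\omega^{-1}}.
\end{equation}

Suppose that $\pi$ is a primitive supercuspidal of conductor $2n+e$. Let $K$ be $\Q_p^\times\GL_2(\Z_p)$ if $e=0$, and the normaliser of the standard Iwahori subgroup if $e=1$. The new vector is the characteristic function of $\Z_p^\times$, so $V$ is the space of \cite[Thm.~3.6]{LW}. That theorem says that $K$ acts on $V$ by an irreducible representation $\tau$ which induces $\pi$. Thus \eqref{borel} and \eqref{weyl} are a model of the cuspidal type.

\begin{lemma}\label{mean}
Let $\pi,\pi'$ be non-isomorphic primitive supercuspidals of conductor $2n+e$ with the same central character. Then $\sum_{\chi\in X}W(\pi\otimes\chi)/W(\pi'\otimes\chi)$ is real and at most $0$.
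\end{lemma}

\begin{proof}
Put $I(g)=\tau'(g)^{-1}\tau(g)$ and $U=I(w)$, so that the sum is $\tr U$. By Schur's lemma $I$ has average zero over $K/\Q_p^\times$. It is left invariant under the upper triangular subgroup of $K$. Writing $n_b$ for the upper unipotent matrices, the cosets of this subgroup are represented by the $wn_b$ with $b\in\Z_p$ and the $wn_bw^{-1}$ with $b\in p^{1-e}\Z_p$. On each family the invariant measure is a Haar measure in $b$. On the first, $\tr I=\tr U$. On the second, $\tr I=\tr(U^*\psi_{-b}U\psi_b)$, whose average is nonnegative because averaging over conjugation is an orthogonal projection.
\end{proof}

\subsection{Fourier expansions}

Let $\pi=\pi_{f,p}$, where we now allow $r=0$, and let $\eps_M$ be the prime-to-$p$ part of $\eps$. Replace the new vector at $p$ in the automorphic form of $f$ by a Kirillov function $\xi$. The Whittaker expansion shows that the resulting classical form is
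\[f_\xi(z)=\sum_{p\nmid\nu}\ \sum_{j\in\Z}a_\nu\,p^{jk/2}\,\xi(\nu p^j)\,\e(\nu p^jz).\]
Let $\gamma\in\GL_2(\Z[1/p])$ have positive determinant and bottom row $(c,d)$, with $M\mid c$. Left invariance under $\GL_2(\Q)$ gives
\begin{equation}\label{slash}
(\det\gamma)^{k/2}(cz+d)^{-k}f_\xi(\gamma z)=\eps_M(d)\,f_{\pi(\gamma)^{-1}\xi}(z).
\end{equation}

Put $G(t)=(4\pi t/k)^{k/2}\exp(k/2-2\pi t)$, which has maximum $1$ at $t=k/4\pi$. Define $\Phi(z)\in V$ by
\[
\overline{\Phi(z)(x)}=\sum_{\nu\equiv x\ (q),\ p\nmid\nu}\frac{\lambda(\nu)}{\sqrt\nu}\,G\Big(\frac{\nu\im z}q\Big)\,\e\Big(\frac{\nu\re z}q\Big).
\]
Up to a fixed constant, $(\im z)^{k/2}f_\xi(z)=\langle\xi,\Phi(z)\rangle$ for $\xi\in V$. For an integer $d$ prime to $M$, choose $d',d''$ with $p^edd'-Md''=1$, and put
\[
\gamma_d=\tbt{p^ed'}{d''}{p^eM}{p^ed}=\sigma_d\,w\tbt1{d/M}01,\qquad \sigma_d=\tbt{-1/M}{-d'}0{-M}.
\]
Note that $\im\gamma_dz=p^{-e}|Mz+d|^{-2}\im z$.

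\begin{prop}\label{relation}
Suppose that $\pi$ fits $(n,e)$, and let
\[
v=\psi_{d/M}\Phi(z),\qquad v'=\eps_M(p^ed)\Big(\frac{Mz+d}{|Mz+d|}\Big)^k\pi(\sigma_d)^{-1}\Phi(\gamma_dz).
\]
Then $\omega(q)\widehat{v'}(\chi^{-1}\omega^{-1})=W(\pi\otimes\chi)\,\hat v(\chi)$ for every regular $\chi$.
\end{prop}

\begin{proof}
Apply \eqref{slash} with $\gamma=\gamma_d$ and $\xi=\pi(\sigma_dw)\xi_\chi$, which lies in $V$. This gives $\langle\pi(w)\xi_\chi,v'\rangle=\langle\xi_\chi,v\rangle$. Now use \eqref{weyl}.
\end{proof}

By \eqref{borel}, both $v$ and $v'$ can be computed from $\eps$ and the $\lambda(\nu)$ with $p\nmid\nu$, without knowing $\pi$.

\section{Separating Representations}

\subsection{Statement}

Let $Y$ be a large integer. Call $p$ \emph{small} if $p\le Y^{1/10}$, and \emph{large} otherwise.

\begin{defn}
A \emph{sample} consists of a unit $a\in\Z_p^\times$, finitely many $v_i\in V$ with $\sum\|v_i\|^2=1$, and sets $Z_i\subset\{1,\dots,Y\}$ with $|Z_i|\ge\frac9{10}Y$. Unless $p$ is large and $e=1$, we also require
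\begin{equation}\label{flat}
\sum_i|v_i(x)|^2\le Y^{1/20}/q\quad\text{for all }x.
\end{equation}
\end{defn}

Below, $n_0$, $C_1$ and $C$ are sufficiently large absolute constants.

\begin{theorem}\label{sep}
Let $\kappa>0$, and let $Y\ge q^\kappa$ exceed an effective bound depending on $\kappa$. Let $\pi,\pi'$ fit $(n,e)$ and have the same central character, assumed trivial on $1+p\Z_p$ if $p$ is large. Suppose that one of the following holds.
\begin{enumerate}
\item[(A)] They are non-isomorphic primitive supercuspidals of conductor $2n+e$.
\item[(B)] The prime $p$ is large, $e=0$ and $m(\pi')=n$. The two representations are not inertially equivalent, and are not both supercuspidal of conductor $2n-1$.
\item[(C)] The prime $p$ is small, $e=0$, $n\ge n_0$ and $m(\pi),m(\pi')<n$. Neither is exceptional, and for some $\chi\in X$ we have
\[\max(r(\pi\otimes\chi),n+C_1)\ne\max(r(\pi'\otimes\chi),n+C_1).\]
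\end{enumerate}
Then for every sample, with $\chi$ running over the characters regular for both,
\begin{equation}\label{gap}
\frac1{Y\phi(q)}\sum_i\sum_{b\in Z_i}\sum_\chi|W(\pi\otimes\chi)-W(\pi'\otimes\chi)|^2\,|\widehat{\psi_{ab}v_i}(\chi)|^2\ge q^{-C}.
\end{equation}
\end{theorem}

The proof takes up the rest of this section. Implied constants may depend on $\kappa$, and $o(1)$ refers to $Y\to\infty$. Exponents written $O(1)$ are absolute.

Put $u(\chi)=W(\pi\otimes\chi)/W(\pi'\otimes\chi)$. Let $E\subset X$ consist of the characters which are irregular for $\pi$ or $\pi'$, or satisfy $|u(\chi)-1|<q^{-C/3}$. Let $R$ be the positive operator of trace $1$ with kernel
\[R(x,x')=\sum_iv_i(x)\overline{v_i(x')}\cdot\frac1Y\sum_{b=1}^Y\psi\big(ab(x-x')/q\big).\]
For $S\subset X$, let $\Pi_S$ be the projection onto the span of the $\xi_\chi$ with $\chi\in S$. Then $\rho(S)=\tr(R\Pi_S)$ is a probability measure on $X$. The left side of \eqref{gap} is at least $q^{-2C/3}(\frac9{10}-\rho(E))$, so it suffices to prove
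\begin{equation}\label{goal}
\rho(E)\le4/5.
\end{equation}
We do so in all cases but one, in which we prove \eqref{gap} directly.

\subsection{Stationary phase}\label{phase}

In this subsection assume that $p\ge7$ and $2n+e\ge3$, or that $n\ge n_0$. Then $\pi,\pi'$ have parameters $(L,\theta),(L',\theta')$. Let $\Omega\subset L$ be the set of elements whose two eigenvalues have absolute value $p^{n+e/2}$. By \cite[Thm.~4.7]{JL} and Tate's formula for abelian root numbers,
\begin{equation}\label{gauss}
W(\pi\otimes\chi)=C_L\int_\Omega\theta(x)^{-1}\chi(\N x)^{-1}\psi(\tr x)\,d^\times x
\end{equation}
for regular $\chi$, with an explicit constant $C_L$ depending on $L,n,e$. The integral vanishes for irregular $\chi$. Formula \eqref{gauss} also holds for regular $\chi$ when $(n,e)=(1,0)$.

Let $\log$ be the $p$-adic logarithm with $\log p=0$. Every $\chi\in X$ can be written $\chi(x)=\chi_0(x)\psi(c\log x)$, where $c\in q^{-1}\Z_p$ and $\chi_0$ is a character modulo $p$ (modulo $4$ if $p=2$). Let $\mathfrak a$ be the radical of $\OO_L$ if $p\ge7$, and $p^2\OO_L$ otherwise. Choose $\alpha\in L$ with $\theta(\exp y)=\psi(\tr\alpha y)$ for $y\in\mathfrak a$, and put
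\[\beta=\alpha+c,\qquad P(c)=\N\beta.\]
Then $\theta\cdot(\chi\circ\N)$ sends $\exp y$ to $\psi(\tr\beta y)$, and $\chi$ is regular exactly when $\beta\in\Omega$. The integral \eqref{gauss} localises at $\beta$, and the substitution $x=\beta\exp y$ turns it into the Gauss integral of the quadratic form $\tr(\beta y^2/2)$. This gives the usual formula
\begin{equation}\label{stat}
W(\pi\otimes\chi)=\gamma_L(\beta)\,\theta(\beta)^{-1}\chi(\N\beta)^{-1}\psi(\tr\beta),
\end{equation}
where $\gamma_L(\beta)$ is an eighth root of unity depending only on $L$ and the square class of $\beta$. Since $\theta(p)=\pm\theta'(p)$, the ratio $u(\chi)$ is a root of unity of order $q^{O(1)}$. So a character regular for both representations lies in $E$ exactly when $u(\chi)=1$.

Define $\alpha',P'$ in the same way for $\pi'$, and put $t(c)=P'(c)/P(c)$.

\begin{lemma}\label{ball}
Let $c$ run over a ball about $c_0$ on which $\chi$ is regular for both representations. Suppose that $(\alpha+c)/(\alpha+c_0)\in\exp(2\mathfrak a)$ on this ball, and likewise for $\alpha'$. Then
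\[u(\chi)=\zeta\,\chi_0(t(c_0))\,\psi(\varphi(c)),\]
where $\zeta$ is a constant and $\varphi$ is a power series with $d\varphi/dc=\log t$.
\end{lemma}

\begin{proof}
Put $\beta_0=\alpha+c_0$. On the ball, \eqref{stat} is a constant times
\[\chi_0(\N\beta_0)^{-1}\,\psi\big(\tr\beta-\tr(\alpha\log(\beta/\beta_0))-c\log\N\beta\big).\]
The argument of $\psi$ has derivative $2-\tr(\alpha/\beta)-\tr(c/\beta)-\log\N\beta=-\log P(c)$. Divide by the same expression for $\pi'$.
\end{proof}

\subsection{Small primes}

For $y\ne1$ in $(\Z/q\Z)^\times$, the Fourier coefficients of $\rho$ satisfy
\[\Big|\sum_\chi\rho(\chi)\chi(y)\Big|\le\sum_x|R(x,yx)|\ll Y^{-19/20}\log q.\]
This follows from \eqref{flat} on summing the geometric series in $b$, because $a(1-y)x/q$ runs evenly over the reduced fractions with some denominator greater than $1$. So the measure of any coset of any subgroup of $X$ differs from its density by $O(Y^{-19/20}\log q)$. As $p^4\le Y^{2/5}$, the following two claims imply \eqref{goal}.

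\emph{The set $E$ is a disjoint union of $O(p^4)$ cosets.} If $n\le4$, or if $p\le5$ and $n<n_0$, use single characters. Otherwise Lemma~\ref{ball} applies on each regular ball $c=c_0+p^{3-n}h$, $h\in\Z_p$. There $d^2\varphi/dh^2$ is a polynomial of degree at most $2$ divided by $PP'$, and $PP'$ is a constant times a unit of $\Z_p[[p^3h]]$. For $i\ge3$ we have $3(i-2)>\ord_p((i+1)(i+2))$. Integrating twice, we see that $\varphi$ is either linear, or has a coefficient in degree $2$, $3$ or $4$ which is larger than all those in degree at least $5$. By Weierstrass preparation, the inverse image under $\varphi$ of a coset of $\Z_p$ is a union of at most four balls. There are at most $p^3$ balls to consider and at most $p$ choices of $\chi_0$, and the irregular characters form at most one disc. This proves the claim.

\emph{The set $E$ has density at most $3/5$.} In case (A) this follows from Lemma~\ref{mean}. In case (C), the regular characters are those with $|c|=q$, and the others have density $1/p$. For $\chi\in X$, the definition of $\alpha$ shows that $p^{r(\pi\otimes\chi)}=|P(c)|$ whenever either side exceeds $p^{n+C_1}$, and likewise for $\pi'$. Equality of the central characters gives $|\tr\alpha-\tr\alpha'|\le p^3$. The hypotheses therefore force $\Delta=\N\alpha'-\N\alpha$ to satisfy
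\[p^{n+C_1}<|\Delta|\le p^{2n-2}.\]
On each regular ball $c_0+p^{3-n}\Z_p$, both $t-1$ and $\log t$ are then $q^2\Delta$ times a unit of $\Z_p[[p^3h]]$. So $\varphi$ multiplies distances by $|\Delta|p^{-2n}$, and the solutions of $u=1$ lie in a ball of radius less than $p^{n-C_1}$. Hence $E$ has density at most $1/p+p^{3-C_1}\le3/5$.

\subsection{Large primes}

Now $p\ge7$. In the range of \S\ref{phase} we may take $\tr\alpha=\tr\alpha'=0$, since $\omega$ is tame. Write
\[s=qc\in\Z_p,\qquad A=q\alpha,\qquad D=A^2\in\Q_p,\qquad t=\frac{s^2-D'}{s^2-D}.\]
A character is determined by $\chi_0$ and $s\bmod p^{n-1}$. For $n\ge2$ the discs correspond to the classes $s\bmod p$. Suppose two elements of $E$ lie in a ball as in Lemma~\ref{ball}. Comparing roots of unity of $p$-power order and of order prime to $p$, we see that they have the same value of $\chi_0(t(c_0))$ and the same value of $\varphi$ modulo $\Z_p$.

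If $n\ge2$, then $V$ is the orthogonal sum of spaces $V_{x,s}$ of dimension $p^{n-2}$, for $x\in\F_p^\times$ and $s\in\F_p$. Here $V_{x,s}$ consists of the functions supported on the class $x$ whose transform is supported on the disc $s$. The operator $\psi_b$ maps $V_{x,s}$ to $V_{x,s-bx}$. Consequently, even without \eqref{flat},
\begin{equation}\label{disc}
\rho(\text{a disc})\le1/p+1/Y=o(1).
\end{equation}

\subsubsection*{The case $e=1$}
Here $|D|=|D'|=p$, and Lemma~\ref{ball} applies on all of $q^{-1}\Z_p$. With $t_0=D'/D$ we may take
\[q\varphi=s\log t_0+\sum_{i\ge1}\frac{D^{-i}-D'^{-i}}{i(2i+1)}s^{2i+1}.\]
Let $j\ge1$ be the smaller of the valuations of $\log t_0$ and $D^{-1}-D'^{-1}$. The terms with $i\ge2$ are divisible by $p^{j+1}$. If $j<n$, the elements of $E$ satisfy a nontrivial congruence of degree at most $3$ in $s$ modulo $p$. So $E$ lies in three discs, and \eqref{disc} applies.

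If $j\ge n$, then $u(\chi)=\zeta\chi_0(t_0)$. When $t_0\equiv1\pmod p$, which is automatic for $n\ge2$, Lemma~\ref{mean} gives $u=-1$, and $E$ is empty. Otherwise $n=1$, and the operator $U$ which multiplies $\hat v$ by $u$ is $Uv(x)=\zeta v(x/t_0)$. Thus $\psi_{-a}U\psi_a=\psi_{a'}U$ for a unit $a'$, and for every $v$
\[\|(U-1)v\|+\|(U-1)\psi_av\|\ge\|(\psi_{a'}-1)v\|\ge4\|v\|/p.\]
Each $Z_i$ contains at least $\frac45Y-1$ pairs $b,b+1$. So the left side of \eqref{gap} is at least an absolute constant times $p^{-2}$, as required.

\subsubsection*{Two criteria for $e=0$}
We may now assume (B), which includes (A). Put $H=\lfloor Y^{1/10}\rfloor<p$, and for an operator $B$ on $V$ write
\[B^{\av}=\frac1H\sum_{b=1}^H\psi_{-ab}B\psi_{ab}.\]
Shifting the sum defining $R$ shows that $\tr(RB)=\tr(RB^{\av})+o(1)$ when $\|B\|\le1$.

For $0\le j<n$, let $R_j$ be obtained from $R$ by deleting the entries with $x\not\equiv x'\pmod{p^j}$. It is positive of trace $1$. We have $\tr(RB)=\tr(R_jB)$ whenever $B$ commutes with multiplication by functions of $x\bmod p^j$. Bounding the row sums by \eqref{flat} gives
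\begin{equation}\label{norm}
\|R_j\|\ll\frac{Y^{1/20}}q\Big(1+\frac{p^{n-j}\log q}Y\Big)\ll p^{-j}Y^{-1/20}.
\end{equation}
In particular a disc has measure $o(1)$ also when $n=1$. We write $\|\cdot\|_l$ for the Schatten norms, and $d(\cdot)$ for the divisor function.

\begin{lemma}\label{sparse}
Let $j<n$. If $S\subset X$ is stable under $X_j$ and $|S|^2\ll d(p-1)^2qp^j$, then $\rho(S)=o(1)$.
\end{lemma}

\begin{proof}
Let $\Pi_b=\psi_{-ab}\Pi_S\psi_{ab}$. For distinct $b,b'\le H$, the number $\tr(\Pi_b\Pi_{b'})$ is $\phi(q)^{-2}$ times a sum of $|S|^2$ squared absolute values of Gauss sums modulo $q$. So it is $O(|S|^2/q)$. The nonzero eigenvalues of $\Pi_S^{\av}$ are those of the block matrix $(\Pi_b\Pi_{b'}/H)$ on $\bigoplus_b\Pi_bV$. This matrix is $1/H$ plus a matrix of Hilbert--Schmidt norm $O(|S|/\sqrt q)$. Since $\|R_j\|_2^2\le\|R_j\|$, we obtain
\[\tr(R_j\Pi_S^{\av})\le1/H+O\big(\|R_j\|^{1/2}|S|/\sqrt q\big)\ll d(p-1)Y^{-1/40}.\]
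This is $o(1)$, as $p\le Y^{1/\kappa}$.
\end{proof}

\begin{lemma}\label{moment}
Let $U$ multiply $\hat v$ by an $X_{n-1}$-invariant function which is bounded by $1$ and equals $u$ on the characters regular for both representations. If $\|U^{\av}\|_{2l}^{2l}\ll p^{n-1}$ for some $l$ depending only on $\kappa$, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
By H\"older's inequality and \eqref{norm},
\[|\tr(RU)|\le\|R_{n-1}\|^{1/2l}\|U^{\av}\|_{2l}+o(1)=o(1).\]
The irregular characters have measure $o(1)$, and $\re u\ge\frac9{10}$ on the rest of $E$. Therefore $\frac9{10}\rho(E)-(1-\rho(E))\le o(1)$.
\end{proof}

\subsubsection*{The case $e=0$, $n\ge2$}
Here $D,D'\in\Z_p$, and $\chi$ is regular for $\pi$ when $s^2\not\equiv D\pmod p$. The condition $m(\pi')=n$ says that $\ord_pD'\le1$, and $\ord_pD=1$ says that $\pi$ is supercuspidal of conductor $2n-1$. Lemma~\ref{ball} applies on each disc $s=s_0+ph$ regular for both representations. Put $j=\ord_p(D-D')$. There are four possibilities.

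(i) \emph{$j=0$.} Discard the irregular discs and the disc $s\equiv0$. On the others, the derivative of $\log t$ with respect to $s$ is a unit, so
\[\varphi=\text{const}+p^{2-n}(b_1h+b_2h^2+p\,g(h)),\]
with $b_1\in\Z_p$, $b_2\in\Z_p^\times$, and $g$ an integral power series converging on $\Z_p$. By Weierstrass preparation, $\varphi$ takes a given value modulo $\Z_p$ for at most $2p^{(n-2)/2}$ classes $h\bmod p^{n-2}$. If $t(s_0)$ has order $N$ in $\F_p^\times$, there are at most $(p-1)/N$ choices of $\chi_0$. As $t$ takes each value modulo $p$ at most twice, the remaining part of $E$ has at most $4d(p-1)\sqrt q$ elements. Apply Lemma~\ref{sparse}.

(ii) \emph{$1\le j\le n-2$.} On each regular disc $\chi_0(t)=1$ and
\[\varphi=\text{const}+p^{j+1-n}(b_1h+p\,g(h)),\qquad b_1\in\Z_p^\times,\]
with $g$ as before. So $E$ meets the disc in one coset of $X_j$, or not at all. The regular part of $E$ has at most $p^{j+1}$ elements, and $p^{2j+2}\le qp^j$. Apply Lemma~\ref{sparse}.

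(iii) \emph{$j\ge n-1$ and $D'$ is a unit.} We can identify $L$ with $L'$ and take $\alpha=\alpha'$. On units, $\theta'/\theta$ is then a character $\mu$ of $(\OO_L/p)^\times/\F_p^\times$. It is nontrivial, since $\pi,\pi'$ are not inertially equivalent. By \eqref{stat}, $u(\chi)=\mu(s+A)$. Extend $\mu$ by zero and let $U$ be the corresponding multiplier. Then $U^{\av}$ acts on $V_{x,s}$ by the scalar $H^{-1}\sum_{b\le H}\mu(b+y)$, where $y=-(s+A)/ax\in\OO_L/p$, and distinct pairs $(x,s)$ give distinct $y$.

Expand the $2l$th power of the absolute value and sum over all $y$. A tuple $(b_1,\dots,b_{2l})$ in which some entry occurs only once contributes $O_l(p)$, by Weil's bound over $\F_{p^2}$, or twice over $\F_p$ if $L$ is split. There are $O_l(H^l)$ other tuples. Hence
\[\|U^{\av}\|_{2l}^{2l}\ll_lp^{n-2}(p+p^2H^{-l}),\]
and Lemma~\ref{moment} applies once $H^l\ge p$.

(iv) \emph{$j\ge n-1$ and $\ord_pD'=1$.} By hypothesis $\ord_pD\ne1$, so $n=2$ and $j=1$. The regular characters have $s\in\Z_p^\times$. Substituting $\beta=c(1+A/s)$ in \eqref{stat} gives
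\[W(\pi\otimes\chi)=(\omega\chi^2)(c)^{-1}\,\psi(2c)\,\psi(-D/p^2s)\]
up to an eighth root of unity, and likewise for $\pi'$. So $u(\chi)^8=\psi(8(D'-D)/p^2s)\ne1$, and $E$ is a single disc.

\subsection{Traces of words}

There remains the case $(n,e)=(1,0)$ with $p$ large. Now $\theta,\theta'$ give characters of $(\OO_L/p)^\times$ and $(\OO_{L'}/p)^\times$, and $x\mapsto\psi(x/p)$ is a character of $\F_p$. Extend all three to each finite extension $F$ of $\F_p$ by norms and traces, writing $\psi_F$ for the last. Put $Q=|F|$ and
\[J(t)=Q^{-2}\sum_{\N y'=t\N y}\overline{\theta(y)}\,\theta'(y')\,\psi_F(\tr y-\tr y'),\]
where $y\in(\OO_L\otimes F)^\times$ and $y'\in(\OO_{L'}\otimes F)^\times$. For $s\in F$, let $U_s$ be the operator on functions on $F^\times$ with kernel $J(x/x')\psi_F(s(x'-x))$. The eigenvalues of $U_0$ are products of normalised Gauss sums, so $\|U_s\|\le1$. For $F=\F_p$, formula \eqref{gauss} shows that $U_0$ is, up to a scalar of absolute value $1$, a multiplier of the kind considered in Lemma~\ref{moment}.

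\begin{prop}\label{words}
Let $F=\F_p$, and suppose that at least four of $s_1,\dots,s_{2l}\in\F_p$ occur exactly once in this list. Then
\[\Theta(s)=\tr(U_{s_1}^*U_{s_2}\cdots U_{s_{2l-1}}^*U_{s_{2l}})\]
satisfies $\Theta(s)\ll_l1$.
\end{prop}

\begin{proof}
The representations $\pi,\pi'$ each determine a pair of characters of tame inertia. These pairs are different and have the same product, so they are disjoint. Up to sign, $Q^{1/2}J$ is therefore the trace function of a sheaf $\mathcal H$ which is geometrically hypergeometric of type $(2,2)$. By \cite[Thm.~8.4.2]{KESDE}, it is the middle extension of a tame, geometrically irreducible lisse sheaf of rank $2$ and weight $0$ on $\mathbf P^1\setminus\{0,1,\infty\}$. Its local monodromy at $0$ and at $\infty$ is not scalar. At $1$ it is a pseudoreflection, which is unipotent because the two products agree. The projective geometric monodromy group is thus $\PGL_2$. The same holds for the kernel of $U_0^*$, which is obtained by exchanging $\theta$ and $\theta'$.

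Let $S\subset\mathbf A^{2l}$ be the variety of tuples having exactly the same pattern of equalities as the given one. It is a dense open subset of a linear subspace.

\emph{Step 1: the mean of $|\Theta|^2$ over $S(F)$ is bounded as $Q\to\infty$.} Let $\Psi$ be the average over $s\in F$ of the operator $B\mapsto U_sBU_s^*$ on matrices. The number $|\Theta|^2$ is the trace of a product of $2l$ such operators and their adjoints. By positivity we may average over the closure of $S$. Averaging over four of the variables which occur once replaces four factors by $\Psi$ or $\Psi^*$, and the other factors have norm at most $1$. By H\"older's inequality it suffices to show $\|\Psi\|_4^4\ll1$.

The operator $\Psi$ preserves the matrices supported on each diagonal $x-y=h$. On that diagonal its kernel is
\[\Psi_h(x,x')=J(x/x')\,\overline{J((x-h)/(x'-h))},\qquad x,x'\notin\{0,h\}.\]
Every entry $(\Psi_h^*\Psi_h)(x',x'')$ is $O(Q^{-1})$. Suppose that $h\ne0$ and $x'\ne x''$. Then the entry is $Q^{-2}$ times the sum over $x$ of the trace function of a tensor product of four rank $2$ sheaves. Their projectivisations are ramified exactly at
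\[\{0,x',\infty\},\quad\{h,x',\infty\},\quad\{0,x'',\infty\},\quad\{h,x'',\infty\},\]
so no two are isomorphic. By the Goursat--Kolchin--Ribet criterion \cite[\S1.8]{KESDE}, the joint projective monodromy group is $\PGL_2^4$. The tensor product is therefore geometrically irreducible of rank $16$, and Deligne's theorem \cite{Del} makes the entry $O(Q^{-3/2})$. Hence
\[\|\Psi\|_4^4=\sum_h\|\Psi_h^*\Psi_h\|_2^2\ll Q^2\cdot Q^{-2}+Q^3\cdot Q^{-3}\ll1.\]

\emph{Step 2: $\Theta$ is the trace function of a virtual mixed lisse sheaf on $S$ of total rank $O_l(1)$.} Take indices modulo $2l$, and let $J_i$ denote the kernel function of $U_0^*$ or $U_0$ as $i$ is odd or even. Put $\Lambda_s(x)=\sum_is_i(x_{i+1}-x_i)$. Expanding the trace and summing over scalar multiples of $x$ gives
\[\Theta(s)=Q\sum_{\Lambda_s(x)=0}\prod_iJ_i(x_i/x_{i+1})-\sum_x\prod_iJ_i(x_i/x_{i+1}),\]
where $x$ runs over the points of $\mathbf P^{2l-1}(F)$ with no zero coordinate. The second sum does not depend on $s$.

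Consider the hyperplanes $x_i=0$ and $x_i=x_{i+1}$. Any intersection of them is spanned by the indicator vectors of some disjoint arcs of $\Z/2l\Z$. On the indicator of the arc $\{i+1,\dots,j\}$, the form $\Lambda_s$ takes the value $s_i-s_j$. So the arrangement obtained by adding the hyperplane $\Lambda_s=0$ has the same intersection lattice at every point of $S$.

This arrangement cuts the family $\Lambda_s=0$ into strata. Blowing up the intersections in order of increasing dimension \cite{DP} presents each stratum as the complement of a relative normal crossings divisor in a smooth proper $S$-scheme. On the stratum, our sheaf is a tensor product of geometrically constant sheaves and pullbacks of tame lisse sheaves on $\mathbf P^1\setminus\{0,1,\infty\}$. It is thus lisse, and tame along the boundary. In this situation the higher direct images with compact support are lisse on $S$ \cite[\S4.7]{KSE}. They are mixed by \cite{Del}.

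After inserting the definition of $J$, their stalks become cohomology groups of products of Artin--Schreier and Kummer sheaves on affine varieties. The numbers of variables and of polynomials involved, and their degrees, are $O_l(1)$. By \cite[Thm.~12]{KB}, the sum of the Betti numbers is then $O_l(1)$, uniformly in $p$.

\emph{Step 3.} Write the virtual sheaf as $\sum n_j[\mathcal G_j]$, with $n_j\ne0$ and the $\mathcal G_j$ distinct and arithmetically irreducible. Each $\mathcal G_j$ is pure; let $w_0$ be the largest weight. Apply the trace formula and Deligne's bounds to the sheaves $\mathcal G_i\otimes\mathcal G_j^\vee$. By Schur's lemma, the mean of $Q^{-w_0}|\Theta|^2$ over $S(F)$ has Ces\`aro limit $\sum n_j^2>0$ as $[F:\F_p]\to\infty$, the sum being over the constituents of weight $w_0$. Step 1 forces $w_0\le0$. So at every point of $S(\F_p)$, the value $|\Theta|$ is at most the total rank.
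\end{proof}

A tuple in $\{1,\dots,H\}^{2l}$ with at most three entries occurring once takes at most $l+1$ values. For such tuples we use $|\Theta|\le p$. This gives
\[\|U_0^{\av}\|_{2l}^{2l}\ll_l1+pH^{1-l},\]
and Lemma~\ref{moment} applies once $H^{l-1}\ge p$. The proof of Thm.~\ref{sep} is complete.

\section{Sampling a Newform}

Let $T$ and $m$ be as in Thm.~\ref{main}. Fix $\kappa>0$, and let $Y\ge T^\kappa$ be large in terms of $\kappa$. A computation is \emph{fast} if it takes $O_\kappa(TY^{O(1)})$ bit operations and uses only that many initial coefficients, the exponent being absolute. An error is \emph{negligible} if it is below a sufficiently large fixed negative power of $TY$. We work throughout with $O(\log TY)$ bits.

In this section $f$ may be replaced by a twist by a character of $p$-power conductor, since we use only the $\lambda(\nu)$ with $p\nmid\nu$. We put $\pi=\pi_{f,p}$, and consider only pairs $(n,e)$ with $p^{n+e}\le p^mY^{O(1)}$.

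\subsection{Preliminaries}

\begin{lemma}\label{coeffs}
Let $T_1=kMp^{m(\pi)}$, and suppose $T_1\le TY^{O(1)}$.
\begin{enumerate}
\item Every interval $[N,NY]$ with $N\ge1$ contains a $\nu$ prime to $p$ with $|\lambda(\nu)|\ge\frac12$.
\item If $N\ge T_1Y/2$ and $Y$ exceeds an ineffective bound depending on $\kappa$, then
\[\sum_{N<\nu\le2N,\ p\nmid\nu}|\lambda(\nu)|^2\ge NY^{-1/100}.\]
\item Let $M_0$ be the product of the primes $\ell\mid M$ with $\ell\le\frac12\log Y$. Then $M_0\le Y$. If $d_0\equiv1\pmod{M_0}$, then $d_0+M_0b$ is prime to $M$ for at least $\frac9{10}Y$ values of $b\in\{1,\dots,Y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The least prime $\ell\nmid Mp$ satisfies $\ell^3\le Y$, so the interval contains three consecutive powers of $\ell$. Now use $|\lambda(\ell^j)^2-\lambda(\ell^{j-1})\lambda(\ell^{j+1})|=1$.

(2) The Ramanujan bound holds for $f$, by Deligne and Deligne--Serre. So $\sum_{p\nmid\nu}|\lambda(\nu)|^2\nu^{-s}$ equals $L(s,f\times\bar f)$ times an Euler product which, together with its inverse, is $O_\eta(M^\eta)$ on $\re s\ge\frac34$, for any $\eta>0$. By (P3), applied at every prime dividing $Mp$, the analytic conductor is $O(T_1^2)$. The residue at $s=1$ is $\gg_\eta T_1^{-\eta}$, by Hoffstein--Lockhart \cite{HL} and, for dihedral forms, Siegel's theorem; see also \cite[Lemma~3]{BHa}. Insert a smooth minorant of $(N,2N]$ and move the contour to $\re s=\frac34$. The main term is $\gg NT_1^{-\eta}$, and the convexity bound makes the error $O(N^{3/4}T_1^{1/4+\eta})$. Take $\eta$ small in terms of $\kappa$.

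(3) Chebyshev's bound gives $M_0\le Y$. The proportion of other $b$ is at most $\sum(1/\ell+1/Y)$, over the primes $\ell\mid M$ with $\ell\nmid M_0$. This is $o(1)$, because $M\le Y^{1/\kappa}$ has $o(\log Y)$ prime factors.
\end{proof}

In the next lemma we allow $q=1$, so that $\Phi$ is a scalar.

\begin{lemma}\label{eval}
The vector $\Phi(z)$ can be found with negligible error at $N$ points with $y_1\le\im z\le1$ by a fast computation, provided that $qN$ and $kq/y_1$ are at most $TY^{O(1)}$.
\end{lemma}

\begin{proof}
We may assume $0\le\re z<1$. For a height $y_0$, let $\Lambda$ be a large constant times $\sqrt k\,\log(TY)/y_0$. At heights within $1/\Lambda$ of $y_0$, the terms with $|\nu/q-k/4\pi y_0|>\Lambda$ are negligible. This leaves $O(\Lambda)$ terms in each coordinate.

Consider a square of side $1/\Lambda$ about a point $z_0$ of height $y_0$. From each coordinate of $\overline{\Phi(z)}$ remove the factor $(\im z/y_0)^{k/2}\e(k(z-z_0)/4\pi y_0)$, which has absolute value at most $1$. What remains is a sum $\sum c_\nu\e(\mu_\nu(z-z_0))$ with $c_\nu\ll1$ and $|\mu_\nu|\le\Lambda$. So $O(\log TY)$ terms of its Taylor series suffice.

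Each Taylor coefficient is found for all $O(\Lambda)$ squares at height $y_0$ by one fast Fourier transform. We need $O(\sqrt k\log^2TY)$ heights. The total cost is $(kq/y_1+qN)(\log TY)^{O(1)}$.
\end{proof}

\subsection{Testing all candidates at once}

A \emph{candidate} for $(n,e)$ is a representation $\pi'$ which fits $(n,e)$, has the central character of $\pi$, and is either non-exceptional or primitive of conductor $2n+e$. Non-supercuspidal candidates are taken up to inertial equivalence, which does not affect their root numbers at regular characters. Say that two representations \emph{match} if they have the same regular characters and the same root numbers at these.

\begin{prop}\label{test}
Suppose that $\pi$ fits $(n,e)$. There is a fast computation which either reports failure, or accepts or rejects each candidate $\pi'$ in such a way that:
\begin{enumerate}
\item $\pi'$ is accepted if it matches $\pi$;
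\item $\pi'$ is rejected if $(\pi^\flat,\pi')$ satisfies the hypotheses of Thm.~\ref{sep} for some $\pi^\flat$ matching $\pi$.
\end{enumerate}
Failure occurs only if $Y$ is below a bound depending on $\kappa$.
\end{prop}

\begin{proof}
We first construct a sample. Choose an integer $\nu_0\in[kMqY,kMqY^2]$ which maximises, up to a factor $2$,
\[\Sigma=\frac{\sqrt k}{\nu_0}\sum_{\nu_0\le\nu\le\nu_0(1+k^{-1/2}),\ p\nmid\nu}|\lambda(\nu)|^2.\]
Put $y=kq/4\pi\nu_0$ and $I=kMY^3$. Let $z_1,\dots,z_I$ be equally spaced modulo $1$ on the line $\im z=y$. By orthogonality, up to a negligible error,
\[\frac1I\sum_i|\Phi(z_i)(x)|^2=\sum_{\nu\equiv x\ (q)}\frac{|\lambda(\nu)|^2}\nu\Big(\frac\nu{\nu_0}\exp\Big(1-\frac\nu{\nu_0}\Big)\Big)^k.\]
Since $|\lambda(\nu)|\le d(\nu)$, this is $O_\kappa(Y^{1/100}/q\sqrt k)$ for each $x$. Its sum over $x$ is $\gg\Sigma/\sqrt k$. By Lemma~\ref{coeffs}(1), $\Sigma\ge(TY)^{-O(1)}$, so we may rescale $\Phi$ to make $\sum_i\|\Phi(z_i)\|^2=1$.

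If \eqref{flat} is required, we check that it holds with a factor $2$ to spare, and report failure otherwise. In these cases $e=0$ or $p$ is small, so $kMqY\ge T_1$. For large $Y$, Lemma~\ref{coeffs}(2) then gives $\Sigma\gg Y^{-1/100}$, and the check succeeds.

Choose $d_i\equiv1\pmod{M_0}$ with $0\le M\re z_i+d_i<M_0$. Put
\[a=M_0/M,\qquad v_i=\psi_{d_i/M}\Phi(z_i),\qquad Z_i=\{1\le b\le Y:(d_i+M_0b,M)=1\}.\]
This is a sample, by Lemma~\ref{coeffs}(3). For $b\in Z_i$, apply Prop.~\ref{relation} with $z=z_i$ and $d=d_i+M_0b$. The vector $v$ there is $\psi_{ab}v_i$; call the other one $v'_{i,b}$. As $1\le|Mz+d|\ll Y^2$, we have $(p^eMY^6)^{-1}\ll\im\gamma_dz\le1$. By Lemma~\ref{eval}, computing all these vectors and their transforms is fast. Put
\[\mathcal D(\pi')=\frac1{Y\phi(q)}\sum_i\sum_{b\in Z_i}\sum_\chi\big|\omega(q)\widehat{v'_{i,b}}(\chi^{-1}\omega^{-1})-W(\pi'\otimes\chi)\widehat{\psi_{ab}v_i}(\chi)\big|^2,\]
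where $\chi$ runs over the characters regular for $\pi'$. By Prop.~\ref{relation} and Thm.~\ref{sep}, this is $0$ in case (1) and at least $q^{-C}$ in case (2). We accept $\pi'$ if the computed value is below $q^{-C}/2$.

It remains to compute all the $\mathcal D(\pi')$. If $p\le5$ and $n<n_0$, the candidates come from a fixed finite table, up to unramified twist. In other cases, expand the square. The two square terms are found from their totals over each disc, since at most two discs are omitted. The cross term has the form $\sum_\chi h(\chi)W(\pi'\otimes\chi)$, with a known function $h$ independent of $\pi'$.

There are $O(1)$ algebras $L$; fix one, let $(L,\theta)$ be the parameter of $\pi'$, and insert \eqref{gauss}. We may sum over all $\chi\in X$. Indeed the irregular terms vanish unless $(n,e)=(1,0)$. In that case there are at most two of them, and they are removed using a table of Gauss sums over $\F_p$.

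All the integrands are invariant under a congruence subgroup $U_L\subset\OO_L^\times$ for which $\Omega/\Z_p^\times U_L$ has $O(q)$ elements. For a representative $x$, write $\tr x=p^{-j}s$ with $s\in\Z_p^\times$ and $1\le j\le n$, or put $j=0$, $s=1$ if $\tr x\in\Z_p$. Integrating first over $x\Z_p^\times$ shows that the cross term is an explicit constant times
\begin{equation}\label{fft}
\sum_x\theta(s/x)\sum_\chi h(\chi)g_j(\chi)\chi(s^2/\N x),\qquad g_j(\chi)=\int_{\Z_p^\times}(\theta\chi^2)(y)^{-1}\psi(p^{-j}y)\,dy.
\end{equation}
The restriction of $\theta$ to $\Q_p^\times$ is determined by $\omega$ and $L$. So the $g_j$ and the inner sums do not depend on the candidate, and they take $O(n)$ Fourier transforms on $X$. The possible $\theta$ differ by characters of $L^\times/\Q_p^\times U_L$, or of $\OO_L^\times/\Z_p^\times U_L$ if $L$ is split. The outer sum is thus one Fourier transform on an explicit abelian group of order $O(q)$.
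\end{proof}

\subsection{Small conductors}

\begin{prop}\label{direct}
Suppose we know that $r(\pi)\le r_1$, where $p^{r_1+2}\le p^mY^{O(1)}$. There is a fast computation which decides whether $L(s,\pi)=1$, and if so finds $r(\pi)$.
\end{prop}

\begin{proof}
Take $e=0$. Let $\xi$ be the characteristic function of $\Z_p^\times$, and put $\xi'=\pi(w)^{-1}\xi$. Then $|\xi'(x)|\le1$, and it depends only on $\ord_px$. By the local functional equation, the least valuation in the support of $\xi'$ is $-r(\pi)-g$, where $g$ is the degree of $L(s,\pi)^{-1}$ in $p^{-s}$. At that valuation $|\xi'|$ is $1$ if $g=0$, and is $p^{-1/2}$ or $p^{-1}$ otherwise. It therefore suffices to estimate $|\xi'(1/Q)|$ for $Q=p^{r_1+2},p^{r_1+1},\dots$, stopping at the first nonzero value.

At each stage $\xi'$ is supported on $Q^{-1}\Z_p$, so $f_{\xi'}$ has period $Q$. If $Q\mid d$, then $\pi(\gamma_d)^{-1}\xi=\omega(-M)^{-1}\xi'$, and \eqref{slash} expresses $f_{\xi'}(z)$ in terms of $f_\xi(\gamma_dz)$.

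Choose $\nu_0\in[kM,kMY]$ as in Lemma~\ref{coeffs}(1). Take $kMY^2$ points $z$, equally spaced modulo $Q$, at height $kQ/4\pi\nu_0$. For each, Lemma~\ref{coeffs}(3) supplies $d\in Q\Z$ prime to $M$ with $Q\le|Mz+d|\ll QY^2$. Then $(MQY^5)^{-1}\ll\im\gamma_dz\le1$, so Lemma~\ref{eval} applies with $q=1$. A discrete Fourier transform now isolates the coefficient of $\e(\nu_0z/Q)$ in $f_{\xi'}$. This gives $\lambda(\nu_0)\xi'(\nu_0/Q)$ with negligible error.
\end{proof}

\section{The algorithm}

We now prove Thm.~\ref{main}. Let $\kappa$ be a small absolute multiple of $\delta$. Start with $Y$ the least integer exceeding $T^\kappa$ and the effective bounds required above. Whenever Prop.~\ref{test} reports failure, double $Y$ and begin again. We keep a record of all twists applied to $f$, and write $\pi$ for the current local component.

\begin{list}{Step \arabic{enumi}:}{\usecounter{enumi}}
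\item If $p$ is small, go to step 3. Otherwise $p$ is odd, and we twist by a character in $X_m$ to make $\omega$ trivial on $1+p\Z_p$. By (P1) we still have $m(\pi)\le m$.

\item For $n=m,m-1,\dots,1$ in turn, test the candidates for $(n,0)$ with $m(\pi')=n$. If none is accepted, then $m(\pi)<n$ and we continue. This cannot happen for $n=1$. Let $\pi'$ be an accepted candidate. By case (B) of Thm.~\ref{sep}, either $\pi$ is inertially equivalent to $\pi'$, or both are supercuspidal of conductor $2n-1$.
\begin{itemize}
\item If $\pi'$ has split parameter $(\theta_1,\theta_2)$, then $\pi$ is not supercuspidal, and its twist by the inverse of $\theta_1|_{\Z_p^\times}$ is primitive. Stop.
\item Otherwise $\pi$ is a primitive supercuspidal of conductor $r(\pi')$. Go to step 5.
\end{itemize}

\item Put $n=\max(m+1,n_0)$, and test the candidates for $(n,0)$ with $m(\pi')<n$. Let $\pi^\flat=\pi$ unless $\pi$ is exceptional. In that case write $\pi=\pi_0\otimes\mu$, with $\pi_0$ in the finite table, and let $\pi^\flat$ be the principal series attached to $\omega_{\pi_0}\mu$ and $\mu$. By stability of epsilon factors under highly ramified twists \cite[Prop.~3.8]{JL}, $\pi^\flat$ matches $\pi$. Corresponding twists of the two have equal conductors unless both conductors are absolutely bounded.

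Thus some $\pi'$ is accepted, and case (C) shows that for any accepted $\pi'$
\[\max(r(\pi\otimes\chi),n+C_1)=\max(r(\pi'\otimes\chi),n+C_1)\quad\text{for all }\chi\in X_n.\]
Twist by a $\chi\in X_n$ minimising $r(\pi'\otimes\chi)$. If the minimum exceeds $n+C_1$, the new $\pi$ is primitive with that conductor. It is supercuspidal, since otherwise its conductor would be at most $m$; go to step 5. If not, then $r(\pi)\le n+C_1$, and we go to step 4.

\item Apply Prop.~\ref{direct}. If $L(s,\pi)\ne1$, then $\pi$ is primitive and not supercuspidal; stop. Otherwise we know $r(\pi)$. With $j$ as in (P4), apply Prop.~\ref{direct} to one twist from each coset of $X_{j-1}$ in $X_j$. If one of them has a nontrivial $L$-factor or a smaller conductor, replace $\pi$ by it and repeat this step. If none does, then $\pi$ is primitive with trivial $L$-factor, and so is supercuspidal.

\item Write $r(\pi)=2n+e$, and test the candidates for $(n,e)$ which are primitive supercuspidals of this conductor. By case (A), the accepted ones are exactly those isomorphic to $\pi$. Output the parameter or table entry of one of them, the model \eqref{borel}--\eqref{weyl} of its type, and the accumulated twist. The entries of \eqref{weyl} are the Gauss sums \eqref{gauss}, or are read from the table. The Fourier transforms of \eqref{fft}, taken in the other order, evaluate all these sums at once.
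\end{list}

When $p$ is large, every pair $(n,e)$ used has $n+e\le m$. When $p$ is small, the exponents used are at most $m+O(1)$, and $p^{O(1)}\le Y^{O(1)}$. So each call to Prop.~\ref{test} or Prop.~\ref{direct} is fast. There are $O(Y\log T)$ calls. Finally, $Y$ never exceeds $O_\kappa(T^\kappa)$, so the total cost is $O_\kappa(T^{1+O(\kappa)})$. This proves Thm.~\ref{main}.

\section{Examples}

We have not implemented the algorithm. In small cases a single application of Prop.~\ref{relation} identifies $\pi=\pi_{f,p}$, and can be done by hand.

\begin{example}
Let $f$ be the newform of weight $2$ and level $50$ with $a_2=-1$ and $a_3=1$, and let $p=5$. Take $(n,e)=(1,0)$, $d=d'=1$ and $z=(-1+i)/2$. Up to a common scalar,
\[v(x)=\sum_{\nu\equiv x\ (5)}a_\nu\,(-\exp(-\pi/5))^\nu,\qquad v'(x)=-v(-x).\]
The terms with $\nu<20$ give
\[(v(1),v(2),v(3),v(4))\approx(-0.5535,\,-0.3086,\,-0.1572,\,0.0877).\]
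Hence $W(\pi)=-1$, and $W(\pi\otimes\chi)\approx0.894-0.447i$ for the character with $\chi(2)=i$.

There are two supercuspidal candidates, with $\theta$ of order $3$ and $6$ on units. Their root numbers are $-1$ and $1$. For the first, \eqref{gauss} gives $W(\pi\otimes\chi)=(2-i)/\sqrt5$. This agrees with the numerical value, and with \cite[Example~1]{LW}.
\end{example}

\begin{example}
Let $f$ be the newform of weight $2$ and level $27$, so that $(n,e)=(1,1)$. Take $d=d'=0$ and $z=i/\sqrt3$. Then $v'=-v$. Since $a_\nu=0$ for $\nu\equiv2\pmod3$, the vector $v$ is supported at $x=1$, and its first term dominates, so $v\ne0$. Thus $W(\pi\otimes\chi)=-1$ for both characters modulo $3$. In \eqref{gauss} only the coset $\alpha(1+\mathfrak p_L)$ contributes, for some $\alpha\in\Omega$, so $W(\pi\otimes\chi)=\chi(\N\alpha)^{-1}W(\pi)$. Hence $\N\alpha$ is $3$ times a square, and $L=\Q_3(\sqrt{-3})$, as in \cite[Example~4]{LW}.
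\end{example}

\end{document}
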